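\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IN{{\mathbb N}}
\def\IZ{{\mathbb Z}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\ve{\varepsilon}

\begin{document}

\begin{center}
{\bf THE UNIQUENESS THRESHOLD OF PERCOLATION ON PRODUCT GRAPHS IN HIGH DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Bernoulli bond percolation on a Cartesian product of many infinite transitive graphs. The threshold $p_u$ for uniqueness of the infinite cluster is known to be at least $1/\rho$, where $\rho$ is the norm of the adjacency operator. This is the value at which branching random walk becomes recurrent. We prove that $\rho\,p_u\le 1+8\delta$ when no factor contributes more than a small fraction $\delta$ of $\rho$. The estimate is uniform over all factors, whatever their degrees, and its error term has the optimal order. For the powers of a fixed graph $G$ of degree $D$ we also find the second term: $1/p_u(G^d)=\rho(G)\,d-D/\rho(G)+o(1)$. Both results hold for the $\ell^2$-boundedness threshold as well.
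\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

On a nonamenable transitive graph, percolation has two critical values. Infinite clusters appear at the first one, $p_c$, and merge into a single cluster at the second one, $p_u$, see \cite{GN}, \cite{BS96}, \cite{Ly}, and the recent preprint \cite{OA} for the strict inequality $p_c<p_u$. In high dimension one expects a cluster to resemble the trace of a branching random walk. Then $p_c$ should be close to the point where this walk survives, and $p_u$ should be close to the point where it becomes recurrent. The first prediction has been confirmed for $\IZ^d$ in \cite{Ke}, \cite{HS}, and its analogue for products of finite regular graphs in \cite{DEKK}. The second one is more delicate. It fails on trees, where $p_u=1$, and the problem of deciding when the comparison with branching random walk remains valid up to $p_u$ is raised in \cite{HP}. In this article we confirm the second prediction for products of many infinite transitive graphs.

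We now fix the setting. In Bernoulli percolation on a graph $G$, the edges are open independently with probability $p$, and $\tau_p(x,y)$ is the probability that an open path joins $x$ to $y$. One defines
\begin{equation}\label{0.1}
\begin{split}
p_u(G)&=\inf\{p;\ \mbox{a.s. there is exactly one infinite cluster}\},\\
p_{2\to2}(G)&=\sup\{p;\ \mbox{the matrix $\tau_p$ is a bounded operator on $\ell^2(G)$}\}.
\end{split}
\end{equation}
The second threshold was introduced in \cite{Hu}. We write $\rho(G)$ for the norm of the adjacency operator on $\ell^2(G)$. In the Cartesian product $G_1\times\dots\times G_d$, two vertices are neighbors when they are neighbors in one coordinate and agree in all others. The norm $\rho$ of a product is the sum of the norms of its factors.

Two general bounds on $p_u$ are known. Let
\begin{equation}\label{0.2}
\alpha(\lambda,D)=\tfrac12\big(\lambda+\sqrt{\lambda^2-4D}\big).
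\end{equation}
If $G$ is infinite and transitive, with degree $D$, then
\begin{equation}\label{0.3}
p_u(G)\ge 1/\alpha(\rho(G),D-1)\ge 1/\rho(G).
\end{equation}
The weaker of these lower bounds is from \cite{BS96}. The stronger one combines an inequality of Schramm, see Section 3 of \cite{Ly}, with the cogrowth formula \cite{No}. In the other direction, H\"aggstr\"om, Peres and Schonmann \cite{HPS} showed that for infinite connected factors of bounded degree,
\begin{equation}\label{0.4}
p_u(G_1\times\dots\times G_d)\le p_c(\IZ^d)\sim 1/(2d).
\end{equation}
For the powers $G^d$, the two bounds differ asymptotically by the factor $\rho(G)/2$. This factor exceeds $1$ unless $G=\IZ$, and it equals $\sqrt{k-1}$ for the $k$-regular tree. Later work on nonamenable products has mainly concerned the behavior at $p_u$, cf.~\cite{Sc}, \cite{Pe}, \cite{HP}, and to our knowledge the gap has remained open. Our main result closes it.

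\begin{theorem}\label{theo0.1}
There is an absolute constant $\delta_0>0$ with the following property. Let $G=G_1\times\dots\times G_d$ be a product of infinite, connected, locally finite, transitive simple graphs. Let $D$ be the degree of $G$, let $\rho=\rho(G)$, and assume that $\delta=\max_i\rho(G_i)/\rho\le\delta_0$. Then
\begin{equation}\label{0.5}
1+\frac{D-1}{\rho^2}\ \le\ \rho\,p_{2\to2}(G)\ \le\ \rho\,p_u(G)\ \le\ 1+8\delta .
\end{equation}
\end{theorem}

For the powers of a single graph, the stronger bound in (\ref{0.3}) is even correct to second order.

\begin{theorem}\label{theo0.2}
Let $G$ be an infinite, connected, locally finite, transitive simple graph of degree $D$. Then
\begin{equation}\label{0.6}
\frac1{p_u(G^d)}=\rho(G)\,d-\frac{D}{\rho(G)}+o(1),\quad\mbox{as $d\to\infty$},
\end{equation}
and the same expansion holds for $1/p_{2\to2}(G^d)$.
\end{theorem}

The new content of both theorems is the upper bound on $p_u$. Theorem \ref{theo0.1} needs no bound on the degrees and no unimodularity. It also applies when $\rho(G_i)$ is only approached by extremely large finite subgraphs of $G_i$. For powers one has $\delta=1/d$, so the lower bound in (\ref{0.5}) shows that an error of order $\delta$ cannot be avoided. For the $k$-regular tree $T_k$, Theorem \ref{theo0.2} reads
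\[
1/p_u(T_k^d)=2\sqrt{k-1}\;d-\frac{k}{2\sqrt{k-1}}+o(1).
\]
For $G=\IZ$ it gives $1/p_c(\IZ^d)=2d-1+o(1)$, which is part of the expansion that Hara and Slade \cite{HS} obtained with the lace expansion. In connection with Question 6.5 of \cite{Hu}, Hutchcroft asks whether $p_u=p_{2\to2}$ for nonamenable products. The equality is proved in \cite{HP} for the product of a regular tree with an infinite amenable Cayley graph. We do not prove an equality, but (\ref{0.5}) shows that the ratio of the two thresholds tends to $1$ as $\delta\to0$, for arbitrary factors.

The proof goes as follows. We set five factors aside. In the product of the others we count open self-avoiding paths of a well chosen length $n$, and record the counts in a random matrix $X$ indexed by a finite set $F$. The main step, Theorem \ref{theo3.1}, shows that $\IE[X\otimes X]$ is very close to $\IE[X]\otimes\IE[X]$ in {\it operator norm}. The use of this norm is what makes the result uniform. On a nonamenable graph the leading eigenvector of $\IE[X]$ can vary by huge factors, and so can the number of paths from one vertex. We never need to estimate either of them.

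Four of the reserved factors then serve to arrange copies of $F$ along an oriented graph, either $\IN^4$ or a tree. The fifth one provides two disjoint sheets, at an arbitrary distance from each other, in which we run this construction. A second moment estimate shows that with a probability independent of this distance, the clusters in the two sheets visit infinitely many common sites of the oriented graph. Any sprinkling then joins them. This gives long range order, and hence uniqueness.

Several ingredients come from earlier work. Second moment estimates for oriented paths go back to \cite{CD}, and Kesten \cite{Ke} combined oriented steps with unoriented stretches to study $p_c(\IZ^d)$. Joining clusters from two parallel sheets is an idea used for products with a tree in \cite{Sc} and \cite{HP}. The passage from long range order to uniqueness is a theorem of \cite{LS} and \cite{Ta}.

Section 1 contains notation and bounds on the numbers of walks. In Section 2 we reduce uniqueness to the existence of finite graphs that we call blocks. These are constructed in Section 3. Section 4 completes the proofs of the two theorems and ends with some open questions.

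The letter $C$ denotes finite constants that may change from line to line. They depend only on the integer $K$ of Theorem \ref{theo3.1}.

\section{Notation and preliminary estimates}

All graphs are simple, connected, of bounded degree, and have at least one edge. We use the same letter for a graph and its vertex set. We write $A_G$ for the adjacency matrix and $\Delta(G)$ for the maximal degree. Inequalities between matrices or functions are meant entrywise, and $\|\cdot\|$ stands for the $\ell^2$-norm or the corresponding operator norm. This norm is monotone on matrices with non-negative entries. We use the standard facts
\begin{equation}\label{1.1}
\sqrt{\Delta(G)}\le\rho(G)=\sup_F\rho(F),\qquad \rho(G\times H)=\rho(G)+\rho(H),
\end{equation}
where $F$ runs over the finite subgraphs of $G$.

The number $\alpha(\lambda,D)$ in (\ref{0.2}) is the larger root of $x^2-\lambda x+D$. When $0\le D\le\lambda^2/6$, it is at least twice the smaller root, and
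\begin{equation}\label{1.2}
\lambda-2D/\lambda\le\alpha(\lambda,D)\le\lambda-D/\lambda,\qquad 0\le-\partial_D\,\alpha(\lambda,D)\le 2/\lambda .
\end{equation}

A walk is non-backtracking if it never reverses its previous step. Let $N_t(x,y)$ be the number of such walks of length $t$ from $x$ to $y$. The matrices $N_t$ are symmetric, $N_0$ is the identity, and $N_{s+t}\le N_sN_t$. The next lemma is a version of the cogrowth formula for graphs that need not be regular.

\begin{lemma}\label{lem1.1}
Let $B$ be a graph with minimal degree $D_-$, maximal degree $D_+$, and $\lambda=\rho(B)$. If $D_+<\lambda^2/6$, then
\begin{equation}\label{1.3}
\alpha(\lambda,D_+)^t\le\|N_t\|\le2\,\alpha(\lambda,D_--1)^t,\quad\mbox{for $t\ge0$}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_B$. Adding one step to a non-backtracking walk gives
\begin{equation}\label{1.4}
N_{t+1}=N_tA-N_{t-1}{\cal D}_t,\quad\mbox{for $t\ge1$},
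\end{equation}
where ${\cal D}_t$ is diagonal, with entries $\deg(x)$ if $t=1$, and $\deg(x)-1$ otherwise.

Let $h\ge0$ be the Perron vector of a finite subgraph whose norm $\lambda_1$ is close to $\lambda$, extended by zero. Then $Ah\ge\lambda_1h$. Set $f_t=N_th$, $a=\alpha(\lambda_1,D_+)$ and $a'=\lambda_1-a$. By (\ref{1.4}), $f_{t+1}\ge\lambda_1f_t-D_+f_{t-1}$, that is,
\[
f_{t+1}-af_t\ge a'(f_t-af_{t-1}).
\]
Since $f_1\ge af_0$, we get $f_t\ge a^th$, and $\|N_t\|\ge a^t$. Letting $\lambda_1$ tend to $\lambda$ gives the lower bound.

For the upper bound, take $\lambda_2>\lambda$ and $h=\sum_t\lambda_2^{-t}A^t1_x$, for some vertex $x$. Then $h>0$ and $Ah\le\lambda_2h$. With $f_t=N_th$, $a=\alpha(\lambda_2,D_--1)$ and $a'=\lambda_2-a$, we now have
\[
f_{t+1}-af_t\le a'(f_t-af_{t-1}),\qquad f_1-af_0\le a'h .
\]
Hence $f_t\le\sum_{j=0}^ta^{t-j}(a')^j\,h\le2a^th$. The Schur test gives $\|N_t\|\le2a^t$, and we let $\lambda_2$ tend to $\lambda$.
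\end{proof}

Let $0<\eta\le\delta\le1$. We call a product $B=B_1\times\dots\times B_m$ of finite or infinite graphs {\it $(\delta,\eta)$-balanced} if, with $\lambda=\rho(B)$,
\begin{equation}\label{1.5}
\rho(B_i)\le\delta\lambda\quad\mbox{and}\quad\sqrt{\Delta(B_i)}\le\eta\lambda,\quad\mbox{for all $i$}.
\end{equation}
In particular $1/\lambda\le\eta$. We set $\kappa(t)=\sup_x\lambda^{-t}A_B^t(x,x)$. By the spectral theorem, $\kappa(t)\le\kappa(2s)$ whenever $t\ge2s$.

\begin{lemma}\label{lem1.2}
If $B$ is $(\delta,\eta)$-balanced, then
\begin{align}
&\Delta(B)\le\eta\lambda^2,\label{1.6}\\
&\kappa(t)\le4\delta\eta,\quad\mbox{for $t\ge3$},\label{1.7}\\
&\kappa(t)\le(2J\eta)^J+Je^{-t/(2J)},\quad\mbox{for $t\ge0$ and integers $1\le J\le1/(2\delta)$}.\label{1.8}
\end{align}
\end{lemma}

\begin{proof}
Write $\lambda_i=\rho(B_i)$ and $\Delta_i=\Delta(B_i)$. By (\ref{1.1}) and (\ref{1.5}), $\Delta_i\le\eta\lambda\lambda_i$. Summing over $i$ gives (\ref{1.6}).

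A closed walk cannot make exactly one step in some factor, and $A_{B_i}^t(x,x)\le\lambda_i^{t-2}\Delta_i$ for $t\ge2$. Therefore
\[
\lambda^3\kappa(3)\le\sum_i\lambda_i\Delta_i\le\delta\eta\lambda^3,\qquad
\lambda^4\kappa(4)\le\sum_i\lambda_i^2\Delta_i+6\sum_{i<j}\Delta_i\Delta_j\le(\delta^2\eta+3\eta^2)\lambda^4,
\]
and (\ref{1.7}) follows.

To prove (\ref{1.8}), we split the factors into $J$ groups, each of total norm at least $\lambda/(2J)$. This is done by filling the first $J-1$ groups in turn, and closing each one as soon as it reaches $\lambda/(2J)$. Each of them then has total norm at most $\lambda/J$, so that enough remains for the last group. The product of the factors in a group of norm $\lambda'$ has maximal degree at most $\eta\lambda\lambda'\le2J\eta(\lambda')^2$. In this product the number of closed walks of length $s$ from a vertex is thus at most $2J\eta(\lambda')^s$ for $s\ge1$, and at most $(\lambda')^s$ for all $s$. We now expand $A_B^t$ by the multinomial formula. This amounts to assigning each of the $t$ steps independently to a group, with probability $\lambda'/\lambda$. Some group receives no step with probability at most $Je^{-t/(2J)}$, and (\ref{1.8}) follows.
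\end{proof}

We need two facts about percolation. We say that two sets of vertices are {\it close} if, for some $m$, infinitely many vertices lie within distance $m$ of both sets. If two distinct clusters are close, infinitely many disjoint paths of bounded length join them, and an independent sprinkling almost surely opens one of these paths. Thus
\begin{equation}\label{1.9}
\tau_{p'}(x,y)\ge\IP_p[\mbox{the clusters of $x$ and $y$ are close}],\quad\mbox{for $p'>p$}.
\end{equation}
The second fact is that for any infinite transitive graph $G$,
\begin{equation}\label{1.10}
p_u(G)=\inf\big\{p;\ \inf_{x,y}\tau_p(x,y)>0\big\}.
\end{equation}
This follows from Theorem 4.1 of \cite{LS} in the unimodular case, and is Theorem 1.3 of \cite{Ta} in general. In particular $p_{2\to2}\le p_u$. Moreover $\tau_p\le\sum_tp^tN_t$. If $G$ has degree $D<\rho(G)^2/6$, Lemma \ref{lem1.1} therefore gives
\begin{equation}\label{1.11}
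1/\alpha(\rho(G),D-1)\le p_{2\to2}(G)\le p_u(G).
\end{equation}

\section{From blocks to uniqueness}

In this section we explain how a second moment estimate on a finite graph leads to an upper bound on $p_u$.

Let $F$ be a finite graph, and let $\Pi$ be the projection of $\ell^2(F\times F)$ on the functions supported by the diagonal. We call $F$ a {\it $(p,\zeta)$-block} if there is a random matrix $X=(X(x,y))_{x,y\in F}$ with the following properties. It has non-negative entries and is a function of Bernoulli percolation with parameter $p$ on $F$. The entry $X(x,y)$ vanishes unless an open path in $F$ joins $x$ to $y$. Finally, $Q=\IE[X]$ is symmetric and
\begin{equation}\label{2.1}
\|Q\|\ge\tfrac12,\qquad\big\|\IE[X\otimes X]-Q\otimes Q\big\|\le\zeta,\qquad\|\Pi(Q\otimes Q)\|\le\zeta .
\end{equation}

Let $\cO$ be either $\IN^4$, rooted at the origin, or the rooted tree in which each vertex has $b\ge2$ children. We orient the edges away from the root. Consider two independent infinite paths from the root, each choosing its next edge uniformly among the outgoing ones. Let $\pi(\cO)$ be the probability that they share a vertex other than the root. For the tree, $\pi(\cO)=1/b$. For $\IN^4$ one has $\pi(\cO)<1$, because the difference of the two paths is a three-dimensional random walk. In both cases the number $I$ of shared vertices satisfies
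\begin{equation}\label{2.2}
P[I>j]=\pi(\cO)^j,\quad\mbox{for $j\ge0$}.
\end{equation}

In {\it $(p,q)$-percolation} on $F\times\cO$, the edges inside the copies $F\times\{v\}$ are open with probability $p$, and the other edges with probability $q$, all independently. We say that $v\in\cO$ is {\it reached} if an open path joins $F\times\{v\}$ to the copy of $F$ at the root.

\begin{lemma}\label{lem2.1}
Let $F$ be a $(p,\zeta)$-block, and assume that
\begin{equation}\label{2.3}
\pi(\cO)\,\Theta^2<1,\quad\mbox{where }\ \Theta=1+8\zeta/q .
\end{equation}
Consider two independent $(p,q)$-percolations on $F\times\cO$. With positive probability, infinitely many vertices of $\cO$ are reached in both.
\end{lemma}

\begin{proof}
Let $\mu=\|Q\|$, and let $\psi\ge0$ be a unit vector with $Q\psi=\mu\psi$. We first consider one of the two percolations. For $v\in\cO$, let $X_v$ be the matrix $X$ computed in $F\times\{v\}$. For an edge $e$ of $\cO$, let $Y_e$ be the diagonal matrix whose entry at $x\in F$ is $1/q$ if the edge $\{x\}\times e$ is open, and $0$ otherwise. To an oriented path $\omega$ from the root, with vertices $v_0,\dots,v_k$ and edges $e_1,\dots,e_k$, we attach
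\[
Z_\omega=\mu^{-(k+1)}\,\langle\psi,\,X_{v_0}Y_{e_1}X_{v_1}\cdots Y_{e_k}X_{v_k}\psi\rangle .
\]
Then $\IE[Z_\omega]=1$, and $v_k$ is reached when $Z_\omega>0$.

Let $\omega'$ be a second such path. Matrices attached to different generations of $\cO$ are independent, so that
\[
\IE[Z_\omega Z_{\omega'}]=\mu^{-2(k+1)}\,\langle\psi\otimes\psi,\,M_0M_1\cdots M_k\,(\psi\otimes\psi)\rangle,
\]
where $M_0=\IE[X\otimes X]$, and $M_i=\IE[Y_{e_i}\otimes Y_{e_i'}]\;\IE[X_{v_i}\otimes X_{v_i'}]$ for $i\ge1$. If $v_i\ne v_i'$, then $M_i=Q\otimes Q$, which has norm $\mu^2$. If $v_i=v_i'$, then $M_i$ equals either $\IE[X\otimes X]$ or $({\rm Id}+(q^{-1}-1)\Pi)\,\IE[X\otimes X]$. In this case (\ref{2.1}) gives
\[
\|M_i\|\le\mu^2+\zeta+2\zeta(q^{-1}-1)\le\mu^2\Theta .
\]
Hence $\IE[Z_\omega Z_{\omega'}]\le\Theta^{j}$, where $j$ is the number of vertices shared by $\omega$ and $\omega'$.

Let $\widetilde Z_\omega$ be defined from the second percolation, and let $S_k$ be the average of $Z_\omega\widetilde Z_\omega$ over all $\omega$ of length $k$. Then $\IE[S_k]=1$ and $\IE[S_k^2]\le E[\Theta^{2I}]$, which is finite by (\ref{2.2}) and (\ref{2.3}). By the Cauchy-Schwarz inequality, $\IP[S_k>0]$ is bounded away from zero. So with positive probability $S_k>0$ for infinitely many $k$, which proves the lemma.
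\end{proof}

The next lemma turns such a statement into uniqueness, by means of two sprinklings. Its second half follows the treatment of products in \cite{LS}.

\begin{lemma}\label{lem2.2}
Let $G'$ and $H$ be infinite transitive graphs, $o\in G'$, $r\ge1$ and $0<p<1$. For $a\in H$, let $\cC_a$ be the union of the clusters of $G'\times H$ that meet the ball of radius $r$ around $(o,a)$. If
\begin{equation}\label{2.4}
\inf\big\{\IP_p[\,\cC_a\mbox{ and }\cC_{a'}\mbox{ are close}\,];\ {\rm dist}(a,a')\ge r\big\}>0,
\end{equation}
then $p_u(G'\times H)\le p$.
\end{lemma}

\begin{proof}
Let $p<p_1<p_2<1$. The event in (\ref{2.4}) is increasing. By the Harris inequality, its probability stays bounded away from zero if we also require all edges in the two balls to be open. In view of (\ref{1.9}), there is a $c>0$ such that
\begin{equation}\label{2.5}
\tau_{p_1}\big((x,a),(x,a')\big)\ge c,\quad\mbox{for all $x\in G'$ and $a,a'\in H$}.
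\end{equation}
Here we used the transitivity of $G'$, and the trivial bound $p^r$ when ${\rm dist}(a,a')<r$.

Now fix $x,y\in G'$, $a\in H$, and distinct vertices $a_1,a_2,\dots$ of $H$. Let $E_j$ be the event that $(x,a)$ is connected to $(x,a_j)$ and $(y,a)$ is connected to $(y,a_j)$. By (\ref{2.5}) and the Harris inequality, $\IP_{p_1}[E_j]\ge c^2$. Thus infinitely many $E_j$ occur with probability at least $c^2$, and then the clusters of $(x,a)$ and $(y,a)$ are close. By (\ref{1.9}), $\tau_{p_2}((x,a),(y,a))\ge c^2$. Together with (\ref{2.5}) this shows that $\tau_{p_2}\ge c^3$ everywhere. The claim follows from (\ref{1.10}), since $p_2$ can be taken arbitrarily near $p$.
\end{proof}

\section{Constructing blocks}

We now show that a balanced product contains very good blocks, at a parameter barely above the reciprocal of the growth rate of its non-backtracking walks.

\begin{theorem}\label{theo3.1}
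For each integer $K\ge1$ there is a $\delta(K)>0$ with the following property. Let $0<\eta\le\delta\le\delta(K)$. Let $B$ be a $(\delta,\eta)$-balanced product with $\lambda=\rho(B)$, whose minimal and maximal degrees satisfy
\begin{equation}\label{3.1}
D_+-D_-+1\le\tfrac1{10}\,\eta^{-1/2}.
\end{equation}
Then some finite subgraph of $B$ is a $(p,\eta^K)$-block, for a parameter $p<1$ with
\begin{equation}\label{3.2}
\frac1\lambda\le p\le\frac{1+\delta^{4/3}}{\alpha(\lambda,D_+)} .
\end{equation}
\end{theorem}

\begin{proof}
Throughout the proof $\delta(K)$ is taken as small as needed, so that both $\delta$ and $\eta$ are small. We write $\alpha=\alpha(\lambda,D_+)$ and set
\begin{equation}\label{3.3}
\begin{gathered}
\xi=\eta^{K+11},\qquad J=2K+23,\qquad L=\lceil J^2\log(1/\eta)\rceil,\\
n=\Big\lceil\frac1{\eta\sqrt\delta\,L^2}\Big\rceil,\qquad\ve=\frac2n\log\frac1\xi,\qquad p=\frac{e^{\ve}}{\alpha}.
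\end{gathered}
\end{equation}
Then $\ve\le C\sqrt\delta\,\eta\log^3(1/\eta)$. Since $\eta\le\delta$, we have
\begin{equation}\label{3.4}
4L\le n\le\eta^{-3/2},\qquad nL^2\delta\eta\le2\sqrt\delta,\qquad e^{\ve L}\le2,\qquad e^\ve\le1+\delta^{4/3}.
\end{equation}
By (\ref{1.2}) and (\ref{1.6}), $(1-2\eta)\lambda\le\alpha\le\lambda$. Hence (\ref{3.2}) holds, and $p<1$ because $\lambda\ge1/\eta$. From (\ref{1.8}) we get $\kappa(2L)\le C\eta^J\le\xi^2$.

We work with the normalized matrices $R_t=\alpha^{-t}N_t$, and we write $\sigma_t=\sup_x\|R_t(x,\cdot)\|$. By (\ref{1.2}) and (\ref{3.1}),
\[
\alpha(\lambda,D_--1)/\alpha\le1+4(D_+-D_-+1)/\lambda^2\le1+\tfrac25\,\eta^{3/2}.
\]
Since $2e^{2/5}<3$, Lemma \ref{lem1.1} and (\ref{3.4}) give
\begin{equation}\label{3.5}
1\le\|R_t\|\le3\quad\mbox{and}\quad\sigma_t\le3,\quad\mbox{for $0\le t\le n$}.
\end{equation}
As $\eta L$ is small, we also have $R_t\le2\lambda^{-t}A_B^t$ for $t\le L$. Thus $\sigma_L\le2\sqrt{\kappa(2L)}\le2\xi$, and the inequality $R_t\le R_{t-L}R_L$ yields
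\begin{equation}\label{3.6}
\sigma_t\le6\xi,\quad\mbox{for $L\le t\le n$}.
\end{equation}
Using (\ref{1.7}) in the first case below, and the Cauchy-Schwarz inequality in the second, we find that for $0\le s,t\le n$ with $s+t\ge3$,
\begin{equation}\label{3.7}
\sup_x\sum_yR_s(x,y)R_t(x,y)\le
\begin{cases}16\,\delta\eta,&\mbox{if $s,t<L$},\\ 18\,\xi,&\mbox{otherwise}.\end{cases}
\end{equation}

We only count paths that are hard to leave and rejoin. For a non-backtracking walk $\gamma=(\gamma_0,\dots,\gamma_n)$, let
\begin{equation}\label{3.8}
W(\gamma)=\sum_{0\le i<j\le n}\ \ \sum_{0\le t\le n,\ j-i+t\ge3}R_t(\gamma_i,\gamma_j),
\end{equation}
and call $\gamma$ {\it good} if $W(\gamma)\le1/8$. The reversal of a good walk is good. Good walks are self-avoiding: if $\gamma_i=\gamma_j$ with $i<j$, then $j-i\ge3$, and the term $t=0$ already contributes $1$. Let $\overline Q(x,y)$ be $\alpha^{-n}$ times the number of good walks from $x$ to $y$.

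\begin{lemma}\label{lem3.2}
One has $\|\overline Q\|\ge3/4$.
\end{lemma}

\begin{proof}
A walk that is not good satisfies $1\le8W(\gamma)$. Cutting the walk at the times $i$ and $j$, we obtain
\[
0\le R_n-\overline Q\le8\sum_{i,j,t}R_i\,(R_{j-i}\circ R_t)\,R_{n-j},
\]
where $\circ$ is the entrywise product and the indices run as in (\ref{3.8}). The matrix $R_{j-i}\circ R_t$ is symmetric and non-negative, so its norm is at most its largest row sum. By (\ref{3.5}), (\ref{3.7}) and (\ref{3.4}),
\[
\|R_n-\overline Q\|\le Cn\,(L^2\delta\eta+n^2\xi)\le C\sqrt\delta\le1/4 .
\]
Since $\|R_n\|\ge1$, the lemma follows.
\end{proof}

The central estimate concerns the paths that overlap a given good walk $\gamma$. We write $|\gamma\cap\gamma'|$ for the number of unoriented edges common to $\gamma$ and $\gamma'$, and set
\begin{equation}\label{3.9}
M_\gamma(x',y')=\alpha^{-n}\sum_{\gamma'}p^{-|\gamma\cap\gamma'|},
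\end{equation}
where $\gamma'$ runs over the self-avoiding paths of length $n$ from $x'$ to $y'$ with $|\gamma\cap\gamma'|\ge1$.

\begin{lemma}\label{lem3.3}
If $\gamma$ is good, then $\|M_\gamma\|\le Cn^7\xi$.
\end{lemma}

\begin{proof}
A {\it detour} is a self-avoiding path of some length $u$, $1\le u\le n$, that has both endpoints on $\gamma$ and uses no edge of $\gamma$. We give it the weight $\alpha^{-u}$, and call it {\it long} if $u\ge L$. If a detour joins $\gamma_i$ to $\gamma_j$, then $i\ne j$. The case $|i-j|=u=1$ is excluded since $B$ is simple, so $|i-j|+u\ge3$. By (\ref{3.8}) and (\ref{3.6}),
\begin{equation}\label{3.10}
\begin{array}{l}
\mbox{the total weight of all detours is at most $2W(\gamma)\le1/4$},\\
\mbox{the total weight of the long detours is at most $Cn^3\xi$}.
\end{array}
\end{equation}

A {\it core} is a self-avoiding path of some length $\ell$, $1\le\ell\le n$, whose first and last edges belong to $\gamma$. If $m$ of its edges belong to $\gamma$, we give it the weight $\alpha^{-\ell}p^{-m}$. Its maximal stretches without edges of $\gamma$ are detours, say of lengths $u_1,\dots,u_k$, with $k\ge0$. Since $p\alpha=e^\ve$, the weight of the core equals
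\begin{equation}\label{3.11}
e^{-\ve m}\prod_{h=1}^k\alpha^{-u_h}=e^{-\ve\ell}\prod_{h=1}^ke^{\ve u_h}\alpha^{-u_h}.
\end{equation}
There is only one self-avoiding path inside $\gamma$ between two given vertices. A core is therefore determined by its endpoints and the ordered list of its detours, whatever the order and the directions in which it visits the pieces of $\gamma$.

Let $w_{ij}(\ell)$ be the total weight of the cores of length $\ell$ from $\gamma_i$ to $\gamma_j$. By (\ref{3.10}) and the left-hand side of (\ref{3.11}),
\begin{equation}\label{3.12}
w_{ij}(\ell)\le\sum_{k\ge0}4^{-k}\le2 .
\end{equation}
In the same way, the cores that contain a long detour contribute at most $Cn^3\xi\sum_kk\,4^{1-k}$. Now suppose that $\ell\ge n/2$, so that $e^{-\ve\ell}\le\xi$. For the cores without long detours we use the right-hand side of (\ref{3.11}) and the bound $e^{\ve L}\le2$. They contribute at most $\xi\sum_k2^{-k}$. Hence
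\begin{equation}\label{3.13}
w_{ij}(\ell)\le Cn^3\xi,\quad\mbox{for $\ell\ge n/2$}.
\end{equation}

Each $\gamma'$ in (\ref{3.9}) consists of $s$ steps before its first edge in $\gamma$, then a core, and then $t$ steps after its last edge in $\gamma$. Thus
\[
M_\gamma(x',y')\le\sum_{0\le i,j\le n}\ \sum_{s+t<n}w_{ij}(n-s-t)\,R_s(x',\gamma_i)\,R_t(\gamma_j,y').
\]
Each term is a matrix of rank at most one in $(x',y')$, with norm at most $w_{ij}(n-s-t)\,\sigma_s\sigma_t$. If $s+t\le n/2$, this is at most $Cn^3\xi$, by (\ref{3.13}) and (\ref{3.5}). Otherwise $\max(s,t)\ge n/4\ge L$, and it is at most $36\,\xi$, by (\ref{3.12}), (\ref{3.5}) and (\ref{3.6}). There are at most $(n+1)^4$ terms, which proves the lemma.
\end{proof}

We can now finish the proof of Theorem \ref{theo3.1}. Let $F$ be a ball in $B$, and define
\[
X(x,y)=(p\alpha)^{-n}\,\#\{\mbox{open good walks in $F$ from $x$ to $y$}\},\quad\mbox{for $x,y\in F$}.
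\]
Good walks are self-avoiding, so $Q=\IE[X]$ is $\alpha^{-n}$ times the matrix that counts good walks in $F$. It is symmetric, it satisfies $Q\le R_n$, and it increases to $\overline Q$ as the ball grows. By Lemma \ref{lem3.2} we can choose $F$ so that $\|Q\|\ge1/2$.

Let $\cE=\IE[X\otimes X]-Q\otimes Q$. Two good walks $\gamma,\gamma'$ are both open with probability $p^{2n-|\gamma\cap\gamma'|}$. Hence
\[
0\le\cE\big((x,x'),(y,y')\big)\le\alpha^{-n}\sum_\gamma M_\gamma(x',y'),
\]
where $\gamma$ runs over the good walks in $F$ from $x$ to $y$. For unit vectors $f,g\ge0$ in $\ell^2(F\times F)$, Lemma \ref{lem3.3} and (\ref{3.5}) give
\[
\langle f,\cE g\rangle\le Cn^7\xi\sum_{x,y}\|f(x,\cdot)\|\,Q(x,y)\,\|g(y,\cdot)\|\le Cn^7\xi .
\]
By (\ref{3.3}) and (\ref{3.4}), we conclude that $\|\cE\|\le C\eta^{K+1/2}\le\eta^K$. Finally, for $f\ge0$ and $z\in F$,
\[
(Q\otimes Q)f(z,z)=\sum_xQ(z,x)\sum_{x'}Q(z,x')f(x,x')\le\sigma_n\sum_xQ(z,x)\,\|f(x,\cdot)\| .
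\]
Therefore $\|\Pi(Q\otimes Q)\|\le\sigma_n\|Q\|\le18\,\xi\le\eta^K$. This proves (\ref{2.1}) with $\zeta=\eta^K$.
\end{proof}

\section{Assembling the blocks}

It remains to place copies of a block along an oriented graph $\cO$ so that (\ref{2.3}) holds. For Theorem \ref{theo0.1} the difficulty is that the degrees are arbitrary. The probability $p$ of an edge between two blocks can then be smaller than any fixed power of $\eta$. When this happens, one of the factors contains a tree with enough branching to compensate.

\medskip\noindent
{\it Proof of Theorem \ref{theo0.1}.} By (\ref{1.1}), $D\le\sum_i\rho(G_i)^2\le\delta\rho^2$. The first two inequalities in (\ref{0.5}) thus follow from (\ref{1.11}) and (\ref{1.2}). We turn to the last one, and take $\delta_0$ as small as needed.

Note that $d\ge1/\delta$. We number the factors so that $G_1$ has the largest degree, which we call $\Delta$, and we set
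\[
B=G_6\times\dots\times G_d,\qquad\lambda=\rho(B),\qquad\delta'=\frac{\delta}{1-5\delta},\qquad\eta=\frac{\sqrt\Delta}{\lambda}.
\]
Then $\lambda\ge(1-5\delta)\rho$ and $\eta\le\rho(G_1)/\lambda\le\delta'$. The graph $B$ is regular and $(\delta',\eta)$-balanced. Theorem \ref{theo3.1} with $K=3$ provides a $(p,\eta^3)$-block $F\subseteq B$. By (\ref{1.2}) and (\ref{1.6}), $\alpha(\lambda,D_+)\ge(1-2\delta')\lambda\ge(1-7\delta)\rho$. Hence
\begin{equation}\label{4.1}
\rho\,p\le\frac{1+(\delta')^{4/3}}{1-7\delta}\le1+8\delta .
\end{equation}
We will show that $p_u(G)\le p$. We take $q=p$ in (\ref{2.3}), and write $\beta=\Delta/\rho(G_1)$. Since $p\ge1/\lambda$ and $\lambda\ge\rho(G_1)$,
\begin{equation}\label{4.2}
\Theta\le1+8\eta^3\lambda=1+8\eta\Delta/\lambda\le1+8\delta'\beta .
\end{equation}
We claim that $G_1\times\dots\times G_4$ has a subgraph $\cO$ for which (\ref{2.3}) holds.

If $\beta<3$, we take the product of four infinite self-avoiding paths, so that $\cO=\IN^4$. Then $\Theta\le1+24\delta'$, and (\ref{2.3}) holds for small $\delta_0$.

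If $\beta\ge3$, we find a tree in $G_1$, in the spirit of \cite{BS97}. For a finite set $S\subset G_1$, let $S'$ be the set of vertices having a neighbor in $S$. Then
\[
\Delta|S|=\langle1_{S'},A_{G_1}1_S\rangle\le\rho(G_1)\sqrt{|S'|\,|S|},
\]
which is the expansion bound $|S'|\ge\beta^2|S|$, cf.~\cite{Tn}. Let $b=\lfloor\beta^2\rfloor-1$. By Hall's theorem for families of finite sets, we can assign to each vertex a set of $b+1$ of its neighbors, so that these sets are pairwise disjoint. We fix a root, and delete one element from each set in such a way that the root lies in none of them. The remaining $b$ elements of the set assigned to $v$ are declared to be the children of $v$. Each vertex has at most one parent and the root has none. So the descendants of the root form a tree $\cO$ with $b$ children at each vertex. We have $b\ge\beta^2-2\ge\frac79\beta^2$, while (\ref{4.2}) gives $\Theta\le(\frac13+8\delta')\beta\le\beta/2$. Thus $\Theta^2<b$, and the claim is proved.

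We now write $G=G'\times H$, with $G'=B\times G_1\times\dots\times G_4$ and $H=G_5$. For distinct $a,a'\in H$, the subgraphs $F\times\cO\times\{a\}$ and $F\times\cO\times\{a'\}$ are disjoint, and they carry two independent $(p,p)$-percolations. We choose $o\in G'$ and $r$ so that the ball of radius $r$ around $o$ contains the copy of $F$ at the root of $\cO$. If $v$ is reached in both percolations, then $\cC_a$ meets $F\times\{v\}\times\{a\}$ and $\cC_{a'}$ meets $F\times\{v\}\times\{a'\}$. If this happens for infinitely many $v$, then $\cC_a$ and $\cC_{a'}$ are close. Its probability is positive by Lemma \ref{lem2.1}, and does not depend on $a,a'$. Lemma \ref{lem2.2} gives $p_u(G)\le p$, and (\ref{4.1}) concludes the proof. \hfill$\square$

\medskip
Discarding five factors changes $1/p$ by a quantity of order one, which is too much for (\ref{0.6}). We therefore include a large finite piece of these factors in each block. The blocks are then far from each other, and we join them along paths opened by a very light sprinkling. This is affordable because $K$ in Theorem \ref{theo3.1} is arbitrary.

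\medskip\noindent
{\it Proof of Theorem \ref{theo0.2}.} We write $\rho=\rho(G)$. One has $\alpha(\rho d,Dd-1)=\rho d-D/\rho+o(1)$. In view of (\ref{1.11}), it suffices to show that for each fixed $\theta\in(0,1)$,
\begin{equation}\label{4.3}
1/p_u(G^d)\ge\rho d-D/\rho-\theta-o(1).
\end{equation}

By (\ref{1.1}), $G^5$ has a finite subgraph $U$ with $\rho(U)\ge5\rho-\theta$. We set $\ell=2\,{\rm diam}(U)+1$ and $K=6\ell+1$. These numbers do not depend on $d$. Let $B=G^{d-5}\times U$, viewed as a product of $d-4$ factors. Then $\lambda=\rho(B)\ge\rho d-\theta$, and $B$ is $(\delta,\eta)$-balanced with $\delta=\eta=5\rho/\lambda=O(1/d)$. Its degrees lie between $D(d-5)$ and $Dd$, so (\ref{3.1}) holds for large $d$. Theorem \ref{theo3.1} provides a $(p,\eta^K)$-block $F\subseteq B$, with
\begin{equation}\label{4.4}
1/p\ge\big(1-O(d^{-4/3})\big)\,\alpha(\rho d-\theta,Dd)=\rho d-\theta-D/\rho-o(1).
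\end{equation}
We take $\cO=\IN^4$ and $q=d^{-6\ell}$. Then $\eta^K/q\to0$, so (\ref{2.3}) holds for large $d$.

We next embed two copies of $F\times\IN^4$ in $G^d$. We fix $w_0\in U$ and a geodesic ray $z_0,z_1,\dots$ in $G$. Let $a,a'\in G$ be at distance at least $\ell$. For $v\in\IN^4$ and $s\in\{a,a'\}$, we choose an automorphism $g_{v,s}$ of $G^5$ with
\[
g_{v,s}(w_0)=(z_{\ell v_1},\dots,z_{\ell v_4},s).
\]
These points are at mutual distances at least $\ell$, so the sets $g_{v,s}(U)$ are pairwise disjoint. The maps $(x,w)\mapsto(x,g_{v,s}(w))$, where $x\in G^{d-5}$ and $w\in U$, thus produce pairwise disjoint copies $F_{v,s}$ of $F$ in $G^d$.

For each oriented edge $(v,v')$ of $\IN^4$, each $s\in\{a,a'\}$ and each $(x,w)\in F$, we choose a shortest path in $\{x\}\times G^5$ from $(x,g_{v,s}(w))$ to $(x,g_{v',s}(w))$, and call it a {\it link}. A link has length at most $2\ell$, and at most four links start at any given vertex. Hence each edge of $G^d$ lies on at most $m$ links, where $m$ depends only on $G$ and $\ell$.

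We start from Bernoulli percolation with parameter $p$ on $G^d$. For each link and each of its edges we toss an independent coin with success probability $d^{-3}$, and open that edge in case of success. The resulting configuration is dominated by Bernoulli percolation with parameter
\[
p'=p+m\,d^{-3}.
\]
We call a link open if all its own coins succeed. These events have probability at least $q$. They are independent of each other and of the initial configuration. The copies $F_{v,s}$ together with the open links therefore dominate two independent $(p,q)$-percolations on $F\times\IN^4$, one for each value of $s$.

We apply Lemma \ref{lem2.2} at the parameter $p'$, with $G'=G^{d-1}$, $H=G$ and a fixed $o\in G'$. The set $F_{0,s}$ lies within a distance $r\ge\ell$ of $(o,s)$, where $r$ does not depend on $s$. For given $a,a'$, the diameter of $F_{v,a}\cup F_{v,a'}$ is bounded uniformly in $v$. Hence (\ref{2.4}) follows from Lemma \ref{lem2.1}, and $p_u(G^d)\le p'$. Since $p\ge1/(\rho d)$, we have $1/p'=1/p-O(1/d)$. Thus (\ref{4.3}) follows from (\ref{4.4}). \hfill$\square$

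\begin{remark}\label{rem4.1}\rm
1) In Theorem \ref{theo0.1}, the smallness of $\delta$ cannot be replaced by the assumption that $d$ is large. For $T_k\times\IZ^{d-1}$, with $d$ fixed and $k\to\infty$, one has $D/\rho^2\to1/4$, and (\ref{0.3}) gives $\liminf_k\rho\,p_u\ge2$.

2) The error term in (\ref{0.6}) is not quantitative, because we have no general control on the size of $U$ in terms of $\theta$. For $G=\IZ$ it is $O(1/d)$, by \cite{HS}. We do not know whether this holds for every $G$.

3) Our argument needs factors that contribute little to $\rho$, or else a fixed graph $G$. It would be interesting to treat a bounded number of factors of large degree. By (\ref{0.3}), the condition $D/\rho^2\to0$ is necessary for $\rho\,p_u\to1$. Is it also sufficient for the powers $G^d$, when $d$ is a fixed large integer and $G$ varies? \hfill$\square$
\end{remark}

\begin{thebibliography}{99}

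\bibitem{BS96} I.~Benjamini and O.~Schramm. Percolation beyond $\IZ^d$, many questions and a few answers. {\em Electron. Comm. Probab.}, 1:71--82, 1996.

\bibitem{BS97} I.~Benjamini and O.~Schramm. Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant. {\em Geom. Funct. Anal.}, 7:403--419, 1997.

\bibitem{CD} J.T.~Cox and R.~Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. {\em Math. Proc. Cambridge Philos. Soc.}, 93:151--162, 1983.

\bibitem{DEKK} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on high-dimensional product graphs. arXiv:2209.03722.

\bibitem{GN} G.R.~Grimmett and C.M.~Newman. Percolation in $\infty+1$ dimensions. In: {\em Disorder in Physical Systems}, 167--190, Clarendon Press, Oxford, 1990.

\bibitem{HPS} O.~H\"aggstr\"om, Y.~Peres, and R.H.~Schonmann. Percolation on transitive graphs as a coalescent process: relentless merging followed by simultaneous uniqueness. In: {\em Perplexing Problems in Probability}, 69--90, Birkh\"auser, Boston, 1999.

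\bibitem{HS} T.~Hara and G.~Slade. The self-avoiding-walk and percolation critical points in high dimensions. {\em Combin. Probab. Comput.}, 4:197--215, 1995.

\bibitem{Hu} T.~Hutchcroft. Percolation on hyperbolic graphs. {\em Geom. Funct. Anal.}, 29:766--810, 2019.

\bibitem{HP} T.~Hutchcroft and M.~Pan. Dimension jump at the uniqueness threshold for percolation in $\infty+d$ dimensions. arXiv:2412.15895.

\bibitem{Ke} H.~Kesten. Asymptotics in high dimensions for percolation. In: {\em Disorder in Physical Systems}, 219--240, Clarendon Press, Oxford, 1990.

\bibitem{Ly} R.~Lyons. Phase transitions on nonamenable graphs. {\em J. Math. Phys.}, 41:1099--1126, 2000.

\bibitem{LS} R.~Lyons and O.~Schramm. Indistinguishability of percolation clusters. {\em Ann. Probab.}, 27:1809--1836, 1999.

\bibitem{No} S.~Northshield. Cogrowth of regular graphs. {\em Proc. Amer. Math. Soc.}, 116:203--205, 1992.

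\bibitem{OA} OpenAI. Nonuniqueness of percolation on nonamenable quasi-transitive graphs. Preprint, github.com/openai/math, 2026.

\bibitem{Pe} Y.~Peres. Percolation on nonamenable products at the uniqueness threshold. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 36:395--406, 2000.

\bibitem{Sc} R.H.~Schonmann. Percolation in $\infty+1$ dimensions at the uniqueness threshold. In: {\em Perplexing Problems in Probability}, 53--67, Birkh\"auser, Boston, 1999.

\bibitem{Ta} P.~Tang. Heavy Bernoulli-percolation clusters are indistinguishable. {\em Ann. Probab.}, 47, 2019; arXiv:1809.01284.

\bibitem{Tn} R.M.~Tanner. Explicit concentrators from generalized $N$-gons. {\em SIAM J. Algebraic Discrete Methods}, 5:287--293, 1984.

\end{thebibliography}
\end{document}
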